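# Learning in Adversarial Markov Decision Processes with Feedback Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

In many sequential decision problems, an action also reveals what other actions would have done. For bandits, the cost of learning from such side observations is set by the independence number $\alpha$ of the feedback graph. For episodic Markov decision processes (MDPs) with unknown transitions, known regret bounds depend instead on the size of the largest acyclic subgraph. This can equal the number of state-action pairs even when $\alpha=1$.

We show that the independence number suffices, even for losses chosen by an oblivious adversary. For every directed feedback graph, our first algorithm has expected regret $\widetilde O(H^3\sqrt{\alpha T})$ over $T$ episodes of length $H$. When side observations are independent, our second algorithm achieves $\widetilde O(H^{5/2}\sqrt{\alpha T})$. With bandit feedback, $S$ states per layer and $A$ actions, this is $\widetilde O(H^{5/2}\sqrt{SAT})$, which removes the factor $\sqrt S$ between the previous upper bound and the lower bound.

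## 1. Introduction

A bidder who sees the winning bid of a first-price auction knows how every higher bid would have fared. A retailer who sees her sales knows how much every smaller stock would have sold. Feedback graphs describe such observations by drawing an edge from each action to the actions it reveals. In both examples the decision also changes a state, namely the remaining budget or the inventory, so the natural model is an MDP with a feedback graph on its state-action pairs.

Without states, the minimax regret is $\widetilde\Theta(\sqrt{\alpha T})$ (Alon et al., 2017). With states and unknown transitions, two gaps remain. First, the upper bound of Dann et al. (2020) involves the size $M$ of the largest acyclic induced subgraph, while their lower bound involves $\alpha$. One-sided feedback makes this gap as wide as possible, since a totally ordered set of $n$ pairs has $M=n$ and $\alpha=1$. Second, for adversarial losses and no side observations, the best upper bound we know of is $\widetilde O(H^2S\sqrt{AT})$ (Jin et al., 2020), against a lower bound of $\Omega(\sqrt{H^3SAT})$.

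In this paper, we close both gaps up to logarithmic factors and powers of $H$.

**Our Results.** We consider two feedback models. For arbitrarily dependent side observations, Algorithm 1 has expected regret $O(H^3\sqrt{\alpha T\ln A\ln(eT)})$, which does not involve the number of states (Theorem 3.5). For independent side observations, which include bandit feedback, Algorithm 2 saves a factor $\sqrt H$ (Theorem 3.6). Both algorithms take $O(SAH)$ operations per episode, and they need to know only an upper bound on $\alpha$.

Our approach resembles an idea of Wang et al. (2023) on budgeted bidding with one-sided feedback. Their contexts are values shaded by a dual variable, so the algorithm moves its own contexts. Because the shading factor is bounded, the contexts can be compared with an i.i.d. sequence, and the usable side observations can then be counted by a binomial variable. In our setting, states play the role of contexts. We keep the learner's influence on its state distribution within a constant factor, divide this factor out, and count side observations as for an i.i.d. sequence. Two difficulties arise in an MDP:

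1. The probability of observing a pair depends on the unknown transitions. Importance weights are therefore unavailable, and estimating them from a learned model costs a factor $\sqrt S$.
2. A learned model is applied to value functions computed from the same data. Bounding its error uniformly over value functions again costs a factor $\sqrt S$.

We handle both by remembering only the *latest* sample of each pair. A rarely observed sample stays in memory for a long time, which gives it the right importance weight automatically. We also make each stored next state independent of the values at the next layer. Its error then has mean zero, and no uniform bound is needed.

### 1.1 Related Work

Feedback graphs were introduced by Mannor and Shamir (2011). Alon et al. (2017) showed that $\alpha$ determines the regret for directed graphs with self-loops, and Zhang et al. (2026) recently obtained near-optimal first-order bounds. Han et al. (2020) exploited one-sided graphs in first-price auctions, and Wang et al. (2023) added budgets. Wen et al. (2024) showed that $M$ cannot be avoided when there are many adversarially chosen contexts. Thus our assumption of a fixed or i.i.d. initial state is necessary. For i.i.d. contexts, Huang and Huang (2025) obtained $\widetilde O(\sqrt{\alpha T})$ regret. None of these papers involves learning a transition kernel.

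The closest work is Dann et al. (2020). For stochastic, stage-independent MDPs they proved a bound of $\widetilde O(H\sqrt{MT}+M\widehat SH^2)$, where $\widehat S$ is the largest support of a transition. We replace $M$ by $\alpha$, remove $\widehat S$, and allow adversarial losses. Our dependence on $H$ is worse than theirs.

For adversarial MDPs with bandit feedback, Zimin and Neu (2013) obtained $\widetilde O(H\sqrt{SAT})$ with known transitions. With unknown transitions, Jin et al. (2020) and Luo et al. (2021) obtained $\widetilde O(H^2S\sqrt{AT})$ with high probability. Our bound holds in expectation and is smaller, up to logarithms, when $S>H$. Tiapkin et al. (2025) reached $\widetilde O(\mathrm{poly}(H)\sqrt{SAT})$ against an oblivious adversary, but they require the entire loss function to be revealed after each episode.

Several of our tools come from earlier work. Running exponential weights at every state goes back to Even-Dar et al. (2009), and our regret decomposition is that of Cai et al. (2020) and Shani et al. (2020). Rejection sampling against a snapshot policy is due to Schneider and Zimmert (2023). Neu and Bartók (2013) used geometric waiting times in place of importance weights. Independence between a layer's samples and the next layer's values is also central to Tiapkin et al. (2025).

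## 2. Model and Benchmark

The states form disjoint layers $\mathcal S_1=\{s_1\},\mathcal S_2,\dots,\mathcal S_H$, each of size at most $S$, followed by a terminal state. There are $A\ge2$ actions, and $\mathcal X_h$ is the set of state-action pairs in layer $h$. A pair $x\in\mathcal X_h$ leads to the next layer according to an unknown kernel $P(\cdot\mid x)$. We write $PV(x)=\sum_{s}P(s\mid x)V(s)$. A random initial state can be modeled by adding one layer.

The learner plays $T$ episodes. In episode $t$, pair $x$ has mean loss $\ell_t(x)\in[0,1]$. The functions $\ell_1,\dots,\ell_T$ are arbitrary but fixed in advance.

**Information structure.** Each $\mathcal X_h$ carries a directed graph with all self-loops. We write $y\to x$ if playing $y$ reveals $x$. Let $\alpha$ bound the independence number of each of these graphs, ignoring self-loops and edge directions. A stage-independent MDP with one graph is covered by copying it into every layer.

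When the learner plays $y$ in episode $t$, a *table* $(c(x),\sigma(x))_{x:\,y\to x}$ is drawn from a law $\kappa_t(\cdot\mid y)$, independently of the past. These laws are also fixed in advance. The loss $c(x)\in[0,1]$ has mean $\ell_t(x)$, and the next state $\sigma(x)$ has law $P(\cdot\mid x)$. The learner suffers $c(y)$, moves to $\sigma(y)$, and sees the whole table. We distinguish two models:

1. *General graph feedback.* The entries of a table may depend on one another arbitrarily.
2. *Independent graph feedback.* The next states in a table are mutually independent. Bandit feedback is the case with only self-loops, where $\alpha\le SA$.

**Example 2.1.** A bidder enters $H$ first-price auctions per day with a daily budget. Her state consists of her remaining budget and her current value, both on finite grids. Values and highest competing bids are all independent, with unknown laws that may depend on $h$. Bids are truncated to the remaining budget. If only the winning bid is published, a bid reveals the outcome of every weakly higher bid at every state. Any two pairs are then adjacent, so $\alpha=1$, whereas $M$ is the number of feasible bids. All entries of a table depend on the same competing bid, so this is general graph feedback.

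**Policy and regret.** A policy $\pi$ assigns a distribution $\pi(\cdot\mid s)$ to each state. Let $w^\pi(s)$ and $w^\pi(x)$ be its probabilities of visiting $s$ and $x$, and let $J_t(\pi)=\sum_xw^\pi(x)\ell_t(x)$. A learner who plays $\pi_t$ in episode $t$ has regret
$$
Reg=\mathbb E\Big[\sum_{t=1}^TJ_t(\pi_t)\Big]-\min_\pi\sum_{t=1}^TJ_t(\pi).
$$
We abbreviate $w^{\pi_t}$ to $w_t$.

## 3. Learning Algorithms and Analysis

We first treat general graph feedback, where all the main ideas appear. We then change the way samples are stored to gain a factor $\sqrt H$ under independent feedback. Proofs are in the appendix.

### 3.1 General Graph Feedback

Algorithm 1 divides the episodes into *windows* of length $m$. It keeps one memory cell per pair. The cell of $x$ is either empty or holds a loss $\hat c(x)$ and a next state $\hat\sigma(x)$. After each episode, the learner evaluates her policy on the memory, backwards from the terminal state, whose value is $0$:
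$$
Q_t(x)=\begin{cases}\hat c(x)+V_t(\hat\sigma(x))&\text{if the cell of }x\text{ is filled},\\0&\text{otherwise},\end{cases}
\qquad V_t(s)=\sum_a\pi_t(a\mid s)Q_t(s,a).\tag{1}
$$
She then updates the policy at every state:
$$
\pi_{t+1}(a\mid s)\propto\pi_t(a\mid s)\exp(-\eta Q_t(s,a)),\qquad\eta=\frac1{mH^2}.\tag{2}
$$
On layer $h$, both $Q_t$ and $V_t$ take values in $[0,H-h+1]$.

---

**Algorithm 1** Learning under General Graph Feedback

**Input:** window length $m$. **Initialization:** $\pi_1$ is uniform.

For $t=1,\dots,T$:

1. If $m$ divides $t-1$, set the snapshot $\bar\pi=\pi_t$ and empty all cells.
2. Play $\pi_t$ and observe $(s_1,a_1),\dots,(s_H,a_H)$ with their tables.
3. Draw $h$ uniformly from $\{1,\dots,H\}$. Accept the episode with probability
$$
\frac1e\prod_{i=1}^h\frac{\bar\pi(a_i\mid s_i)}{\pi_t(a_i\mid s_i)}.
$$
4. If it is accepted, overwrite the cell of every $x$ revealed by $(s_h,a_h)$ with $(c(x),\sigma(x))$.
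5. Compute (1) and (2).

---

The learning rate keeps the learner's influence on its own states bounded within a window. In particular, the quantity in Step 3 is at most $1$.

**Lemma 3.1.** *Under (1) and (2), for all episodes $j,t$ and every partial trajectory up to layer $h$,*
$$
\prod_{i=1}^h\frac{\pi_t(a_i\mid s_i)}{\pi_j(a_i\mid s_i)}\le e^{|t-j|/m}.
$$
*Consequently $w_t(x)\le e^{|t-j|/m}w_j(x)$ for every $x$.*

Step 3 divides this influence out. Define the *record* of an episode to be empty if the episode is rejected. Otherwise it is the pair played in the drawn layer, together with its table. Write
$$
\bar w=w^{\bar\pi},\qquad\bar o(x)=\sum_{y\to x}\bar w(y).
$$

**Lemma 3.2.** *Under Algorithm 1, given the history before a window, the records in that window are independent. The record of episode $t$ contains the played pair $y$ with probability $\bar w(y)/(eH)$, and given this, its table has law $\kappa_t(\cdot\mid y)$.*

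Hence the cell of $x$ is overwritten with a constant probability $q=\bar o(x)/(eH)$ per episode. Each loss is stored with probability $q$ and then stays for about $1/q$ episodes. Its expected total weight is therefore about $1$, although the learner never estimates $q$.

To make this precise, define the residual
$$
\Delta_t(x)=\ell_t(x)+PV_t(x)-Q_t(x).
$$
Fix a window, number its episodes $1,\dots,n$ with $n\le m$, and fix $x\in\mathcal X_h$. Let $\xi_j$ indicate that the cell of $x$ is overwritten in episode $j$, and let $(c_j,\sigma_j)$ be what is written. Define
$$
E_{j,t}=\{\xi_j=1,\ \xi_{j+1}=\dots=\xi_t=0\},\qquad E_{0,t}=\{\xi_1=\dots=\xi_t=0\}.
$$

**Lemma 3.3.** *Suppose that the policies follow (1) and (2), and that the cell of $x$ is empty when the window starts. Suppose that, under a conditional law for which $\bar\pi$ is fixed, the following hold for some $q\in[0,1]$ and all $j\le t$:*

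*(a) The variables $(\xi_i,\xi_ic_i)$, $i\ge j$, are mutually independent and jointly independent of $\pi_j$, with $\mathbb E[\xi_i]=q$ and $\mathbb E[\xi_ic_i]=q\,\ell_i(x)$.*

*(b) Given $E_{j,t}$, $\pi_j$ and the values of $V_t$ on layer $h+1$, the state $\sigma_j$ has law $P(\cdot\mid x)$.*

*Then, with $1/0=\infty$,*
$$
\mathbb E\sum_{t=1}^n\Delta_t(x)\ge0,\qquad\mathbb E\sum_{t=1}^nw_t(x)\Delta_t(x)\le2eH\,\bar w(x)\min\{m,1/q\}.
$$

The first inequality says that the estimates are optimistic on average, with no exploration bonus. The second says that the learner pays in proportion to the age of the samples at the pairs she visits. The total payment is controlled by the following variant of an inequality of Alon et al. (2017).

**Lemma 3.4.** *Let $w$ be a distribution on $\mathcal X_h$ and let $o(x)=\sum_{y\to x}w(y)$. For all $\varepsilon>0$ and $\lambda,m\ge1$,*
$$
\sum_{x:\,o(x)\le\varepsilon}w(x)\le2\alpha\varepsilon,\qquad\sum_xw(x)\min\Big\{m,\frac\lambda{o(x)}\Big\}\le2\alpha\lambda(1+\ln m).
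$$

**Theorem 3.5.** *Under general graph feedback, Algorithm 1 with $m=\big\lceil\sqrt{\alpha T\ln(eT)/\ln A}\,\big\rceil$ satisfies*
$$
Reg=O\Big(H^3\sqrt{\alpha T\ln A\,\ln(eT)}\Big).
$$

The proof splits the regret into the regret of exponential weights and two sums of residuals. The first part is $O(mH^3\ln A+HT/m)$. Lemmas 3.3 and 3.4 bound the residuals by $O(H^3\alpha\ln(em))$ per window, and the choice of $m$ balances these terms. In Example 2.1, the resulting bound does not depend on the numbers of budget levels and values, and it is logarithmic in the number of bids.

### 3.2 Independent Graph Feedback

Algorithm 1 uses only one layer of each episode, in order to ensure condition (b). With independent feedback we can use every layer. One stream of episodes supplies the losses and decides *when* a cell is overwritten. A second stream, collected one window earlier, supplies the next states.

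---

**Algorithm 2** Learning under Independent Graph Feedback

**Input:** window length $m$; $\iota=\ln(3SAHT^2)$. **Initialization:** $\pi_1$ is uniform.

For each window $i=1,2,\dots$:

1. Set $\bar\pi$ to the current policy and empty all cells. For every $x$, start a counter $n_i(x)=0$ and an empty list $L_i(x)$. Call $x$ *active* if $i\ge2$ and $n_{i-1}(x)\ge2\iota$.
2. For each episode $t$ of the window:
   - Play $\pi_t$. Accept the episode with probability $e^{-1}\prod_{h=1}^H\bar\pi(a_h\mid s_h)/\pi_t(a_h\mid s_h)$.
   - Label an accepted episode *clock* with probability $1/20$, and *list* otherwise.
   - In a list episode, append $\sigma(x)$ to $L_i(x)$ for every revealed $x$.
   - In a clock episode, increase $n_i(x)$ by one for every revealed $x$. If $x$ is also active, overwrite its cell with $c(x)$ and the first unused entry of $L_{i-1}(x)$. If that list is exhausted, use any state of the next layer.
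   - Compute (1) and (2).

---

**Theorem 3.6.** *Under independent graph feedback, Algorithm 2 with $m=\big\lceil\sqrt{\alpha T\iota/(H\ln A)}\,\big\rceil$ satisfies*
$$
Reg=O\Big(H^{5/2}\sqrt{\alpha T\ln A\,\ln(SAHT)}\Big).
$$
*In particular, under bandit feedback, $Reg=\widetilde O(H^{5/2}\sqrt{SAT})$.*

The proof shows that the lists of active pairs are unlikely to run out and that inactive pairs are rarely visited. Lemma 3.3 then applies to active pairs with $q=\bar o(x)/(20e)$, which no longer decreases with $H$.

**Lower bound.** Known results show that the dependence of our bounds on $\alpha$, $S$, $A$ and $T$ cannot be improved beyond logarithmic factors.

**Lemma 3.7.** *There are absolute constants $c,C>0$ such that the following hold.*

1. *(Alon et al., 2017.) Let $H=1$, and fix any graph on the actions with independence number $\alpha\ge2$. If $T\ge C\alpha^3$, every algorithm has $Reg\ge c\sqrt{\alpha T}$ on some instance.*
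2. *(Domingues et al., 2021.) Let $S=3+(A^d-1)/(A-1)\ge6$ for an integer $d$, and let $H\ge3d$ and $T\ge HSA$. Under bandit feedback, every algorithm has $Reg\ge c\sqrt{H^3SAT}$ on some instance, even with $\ell_1=\dots=\ell_T$.*

## 4. Conclusion

We have shown that episodic MDPs with unknown transitions can be learned at the rate given by the independence number of the feedback graph, even with adversarial losses. Under bandit feedback, this gives the optimal dependence on the numbers of states, actions and episodes, up to logarithms.

Two questions are left open. Our dependence on the horizon is not shown to be tight: under bandit feedback, a factor $H$ separates Theorem 3.6 from Lemma 3.7. Also, our guarantees hold in expectation against an oblivious adversary. An adaptive adversary could correlate later losses with the stored next states, which would violate condition (b).

## A. Missing Proofs in Section 3.1

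### A.1 Proof of Lemma 3.1

Since $Q_t\in[0,H]$,
$$
\frac{\pi_{t+1}(a\mid s)}{\pi_t(a\mid s)}=\frac{e^{-\eta Q_t(s,a)}}{\sum_{a'}\pi_t(a'\mid s)e^{-\eta Q_t(s,a')}}\in[e^{-\eta H},e^{\eta H}].
$$
Multiply over at most $H$ layers and $|t-j|$ updates, and use $\eta H^2=1/m$. This proves the first claim. Under two policies, the probabilities of a partial trajectory differ only in the action probabilities. Summing over the partial trajectories that end at $x$ proves the second claim. ∎

### A.2 Proof of Lemma 3.2

Condition on the entire history before episode $t$, which determines $\pi_t$ and $\bar\pi$. The probability of drawing layer $h$, following $(s_1,a_1,\dots,s_h,a_h)$ and accepting is
$$
\frac1H\prod_{i=1}^h\pi_t(a_i\mid s_i)\prod_{i=1}^{h-1}P(s_{i+1}\mid s_i,a_i)\cdot\frac1e\prod_{i=1}^h\frac{\bar\pi(a_i\mid s_i)}{\pi_t(a_i\mid s_i)}.
$$
This is $1/(eH)$ times the probability of the same partial trajectory under $\bar\pi$. Summing over the trajectories that end at $y$ gives $\bar w(y)/(eH)$.

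Acceptance does not depend on the table drawn at layer $h$, so this table has law $\kappa_t(\cdot\mid y)$. The conditional law of the record thus depends on the history only through $\bar\pi$, which is fixed during the window. Independence follows. ∎

### A.3 Proof of Lemma 3.3

We omit the argument $x$. On $E_{j,t}$ with $j\ge1$, define
$$
Y_{j,t}=PV_t-V_t(\sigma_j)-c_j.
$$
The values of $V_t$ on layer $h+1$ lie in $[0,H-1]$, so $|Y_{j,t}|\le H$. The events $E_{0,t},\dots,E_{t,t}$ partition the sample space, and (1) gives
$$
\Delta_t=\ell_t+\sum_{j=1}^t\mathbf 1_{E_{j,t}}Y_{j,t}+\mathbf 1_{E_{0,t}}PV_t.\tag{3}
$$

Let $Z$ be a bounded function of $\pi_j$. By (b), the variable $Z\mathbf 1_{E_{j,t}}(PV_t-V_t(\sigma_j))$ has mean zero. By (a),
$$
\mathbb E[Z\mathbf 1_{E_{j,t}}c_j]=\mathbb E[Z]\,\ell_j\,q(1-q)^{t-j}.
$$
Summing over $t=j,\dots,n$ yields
$$
\mathbb E\Big[Z\ell_j+\sum_{t=j}^nZ\mathbf 1_{E_{j,t}}Y_{j,t}\Big]=\mathbb E[Z]\,\ell_j\,(1-q)^{n-j+1}.\tag{4}
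$$
Take $Z=1$ and sum over $j$. Since the last term of (3) is nonnegative, we obtain $\mathbb E\sum_t\Delta_t\ge0$.

For the second claim, Lemma 3.1 gives $w_t\le e\bar w$ throughout the window. For $j\le t$ it also gives
$$
|w_t-w_j|\le\max\{w_t,w_j\}\big(1-e^{-(t-j)/m}\big)\le e\bar w\,\frac{t-j}m.
$$
Multiply (3) by $w_t$, and replace $w_t$ by $w_j$ in the term containing $Y_{j,t}$. Then sum over $t$ and apply (4) with $Z=w_j$:
$$
\begin{aligned}
\mathbb E\sum_{t=1}^nw_t\Delta_t\le{}&e\bar w\sum_{j=1}^n(1-q)^{n-j+1}+\frac{e\bar wH}m\sum_{t=1}^n\sum_{j=1}^t(t-j)\,q(1-q)^{t-j}\\
&+e\bar w(H-1)\sum_{t=1}^n(1-q)^t.
\end{aligned}
$$
Let $u=\min\{m,1/q\}$. The first and last sums are each at most $u$. For each $t$, the inner sum in the middle term is also at most $u$, because $t-j\le m$ and $\sum_{k\ge0}kq(1-q)^k\le1/q$. As $n\le m$, the total is at most
$$
e\bar w\,u\,\big(1+H+(H-1)\big)=2eH\bar w\,u.\qquad∎
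$$

### A.4 Proof of Lemma 3.4

We use the theorem of Motzkin and Straus (1965) in the following form. In an undirected graph with independence number at most $\alpha$ and nonnegative vertex weights $w$,
$$
\sum_{(x,y):\ x=y\text{ or }x,y\text{ adjacent}}w(x)w(y)\ge\frac1\alpha\Big(\sum_xw(x)\Big)^2.
$$
Apply this to the subgraph induced by $U=\{x:o(x)\le\varepsilon\}$, with directions ignored. Every ordered pair in the sum satisfies $y\to x$ or $x\to y$. Therefore
$$
\frac{w(U)^2}\alpha\le2\sum_{x\in U}w(x)o(x)\le2\varepsilon\,w(U),
$$
which proves the first claim. It follows that
$$
\sum_xw(x)\min\Big\{m,\frac\lambda{o(x)}\Big\}=\int_0^mw\big(\{x:o(x)<\lambda/z\}\big)\,dz\le1+\int_1^m\frac{2\alpha\lambda}z\,dz.
$$
The right-hand side is at most $2\alpha\lambda(1+\ln m)$. ∎

### A.5 Proof of Theorem 3.5

We use the following decomposition, which is proved in Section A.6.

**Lemma A.1.** *Under (1) and (2), every policy $\pi$ satisfies, on every sample path,*
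$$
\sum_{t=1}^T\big(J_t(\pi_t)-J_t(\pi)\big)\le mH^3\ln A+\frac{HT}{8m}+\sum_{t=1}^T\sum_x\big(w_t(x)-w^\pi(x)\big)\Delta_t(x).
$$

Fix a window and a pair $x\in\mathcal X_h$, and condition on the history before the window. We check the hypotheses of Lemma 3.3 with $q=\bar o(x)/(eH)$.

The policy $\pi_j$ is a function of the records before episode $j$, and $(\xi_i,\xi_ic_i)$ is a function of record $i$. Hence (a) follows from Lemma 3.2.

For (b), we first note a consequence of (1) and (2). By induction on $t$, and backward induction on the layer, the restrictions of $\pi_t$, $Q_t$ and $V_t$ to layers $h+1,\dots,H$ depend only on the records in those layers.

Now condition further on all records of the window other than record $j$, and on the played pair $y$ in record $j$, if there is one. This determines $\pi_j$ and whether $E_{j,t}$ occurs. On $E_{j,t}$, record $j$ belongs to layer $h$, so the conditioning also determines $V_t$ on layer $h+1$. By Lemma 3.2, the table of record $j$ still has law $\kappa_j(\cdot\mid y)$. Thus $\sigma_j$ has law $P(\cdot\mid x)$, which proves (b).

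Let $\pi$ be the best policy in hindsight. It is not random, because the losses are fixed in advance. The first claim of Lemma 3.3 therefore shows that the terms $-w^\pi(x)\Delta_t(x)$ have nonpositive total expectation. By the second claim and Lemma 3.4 with $\lambda=eH$, the terms $w_t(x)\Delta_t(x)$ of one window have total expectation at most
$$
2eH\sum_{h=1}^H\sum_{x\in\mathcal X_h}\bar w(x)\min\Big\{m,\frac{eH}{\bar o(x)}\Big\}\le4e^2H^3\alpha(1+\ln m).
$$
Lemma A.1 now gives
$$
Reg\le mH^3\ln A+\frac{HT}{8m}+4e^2H^3\alpha(1+\ln m)\Big\lceil\frac Tm\Big\rceil.
$$

Let $m^*=\sqrt{\alpha T\ln(eT)/\ln A}$. If $1\le m^*\le T$, then $m^*\le m\le\min\{2m^*,T\}$, and substitution proves the theorem. Otherwise the claimed bound is $\Omega(HT)$, and it holds because $Reg\le HT$. ∎

### A.6 Proof of Lemma A.1

For any policy $\pi$, conservation of probability gives
$$
\sum_xw^\pi(x)PV_t(x)=\sum_sw^\pi(s)V_t(s)-V_t(s_1).
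$$
Hence
$$
J_t(\pi)-V_t(s_1)=\sum_xw^\pi(x)\Delta_t(x)+\sum_sw^\pi(s)\Big(\sum_a\pi(a\mid s)Q_t(s,a)-V_t(s)\Big).
$$
For $\pi=\pi_t$ the last sum vanishes. Subtracting the two identities, we get
$$
J_t(\pi_t)-J_t(\pi)=\sum_x\big(w_t(x)-w^\pi(x)\big)\Delta_t(x)+\sum_sw^\pi(s)\sum_a\big(\pi_t(a\mid s)-\pi(a\mid s)\big)Q_t(s,a).
$$

At each state, (2) is exponential weights from a uniform start with losses in $[0,H]$. For every loss sequence, its regret is at most $\ln A/\eta+\eta H^2T/8$ (Cesa-Bianchi and Lugosi, 2006, Theorem 2.2). Summing over $t$, and using $\sum_sw^\pi(s)=H$ and $\eta=1/(mH^2)$, completes the proof. ∎

## B. Missing Proofs in Section 3.2

### B.1 Proof of Theorem 3.6

Let $m^*=\sqrt{\alpha T\iota/(H\ln A)}$. As in Section A.5, we may assume that $1\le m^*\le T$.

We analyze an idealized algorithm. At the end of window $i$, it extends each list $L_i(x)$ to an infinite sequence by appending independent draws from $P(\cdot\mid x)$. It agrees with Algorithm 2 until some original list is exhausted. Write $\bar\pi_i$, $\bar w_i$ and $\bar o_i$ for the snapshot quantities of window $i$.

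The record of an accepted episode now consists of its label, its trajectory and all its tables. As in Section A.2, the acceptance probability replaces the action probabilities of $\pi_t$ by those of $\bar\pi_i$. So, given the history before window $i$, the records in that window are independent. Each episode is accepted with probability $1/e$, and an accepted episode is distributed as an episode played with $\bar\pi_i$.

**Counts.** Let $\mu_i(x)=m\bar o_i(x)/e$. In a full window, $n_i(x)$ is conditionally binomial with mean $\mu_i(x)/20$. The original length $|L_i(x)|$ is conditionally binomial with mean $19\mu_i(x)/20$.

A binomial variable $X$ with mean $\mu$ satisfies $\mathbb Ee^X\le e^{2\mu}$ and $\mathbb Ee^{-X}\le e^{-\mu/2}$. Markov's inequality and a union bound show that, with probability at least $1-3SAHTe^{-\iota}=1-1/T$, all windows and pairs satisfy
$$
n_i(x)\le\frac{\mu_i(x)}{10}+\iota,\qquad n_i(x)\ge\frac{\mu_i(x)}{40}-\iota,\qquad|L_i(x)|\ge\frac{19\mu_i(x)}{40}-\iota.\tag{5}
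$$
If the last window is shorter, only the first inequality is asserted for it. Lemma 3.1 also gives $\mu_i(x)\le e\mu_{i-1}(x)$.

Suppose that (5) holds. If $x$ is active in window $i$, then $\mu_{i-1}(x)\ge10\iota$, and so
$$
n_i(x)\le\frac{e+1}{10}\mu_{i-1}(x)\le\frac{15}{40}\mu_{i-1}(x)\le|L_{i-1}(x)|.
$$
Thus no list is exhausted. The regrets of the two algorithms therefore differ by at most $HT\cdot(1/T)=H$.

If $x$ is inactive in window $i\ge2$, then $\mu_{i-1}(x)<120\iota$, so $\bar o_i(x)\le120e^2\iota/m$. Applying Lemma 3.4 in every layer gives
$$
\sum_{x\text{ inactive}}\bar w_i(x)\le\frac{240e^2H\alpha\iota}m.\tag{6}
$$
When (5) fails, this sum is still at most $H$.

**Independence.** Fix a window $i\ge2$. Let $\mathcal G_i$ be generated by:

- all records and extended lists of windows $1,\dots,i-2$;
- the acceptance decisions, labels and clock records of window $i-1$.

The lists $L_{i-1}$ are not read during window $i-1$. Hence $\mathcal G_i$ determines $\bar\pi_i$ and the active pairs of window $i$.

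Given $\mathcal G_i$, the list episodes of window $i-1$ are independent episodes of $\bar\pi_{i-1}$. The next states within a table are independent. We can therefore generate the next states in these episodes by drawing an infinite i.i.d. sequence from $P(\cdot\mid x)$ for each $x$ in advance, and reading one entry whenever $x$ is revealed. It follows that, given $\mathcal G_i$, the extended lists $L_{i-1}(x)$ are mutually independent i.i.d. sequences with laws $P(\cdot\mid x)$. The records of window $i$ are conditionally independent of these lists, since their law depends on the past only through $\bar\pi_i$.

We apply Lemma 3.3 conditionally on $\mathcal G_i$. Set $q=\bar o_i(x)/(20e)$ if $x$ is active, and $q=0$ otherwise. Condition (a) holds because $\pi_j$ is a function of the lists $L_{i-1}$ and the records before episode $j$.

For (b), let $x\in\mathcal X_h$ and condition further on all records of window $i$. This determines whether $E_{j,t}$ occurs, and which entry of $L_{i-1}(x)$ is $\sigma_j$. The policy $\pi_j$ depends only on list entries read before episode $j$. The values of $V_t$ on layer $h+1$ depend only on the lists of layers $h+1,\dots,H$. The entry $\sigma_j$ belongs to neither collection, so it is independent of both and has law $P(\cdot\mid x)$.

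**Regret.** In the first window all cells are empty, so $\Delta_t=\ell_t$. The residual terms of Lemma A.1 contribute at most $mH$ there.

In each later window, the comparator's residual terms have nonpositive expectation by Lemma 3.3. For the learner's terms, we use Lemma 3.3, Lemma 3.4 with $\lambda=20e$, and (6). Their expectation is at most
$$
2eH\Big(40eH\alpha(1+\ln m)+240e^2H\alpha\iota+\frac{mH}T\Big)=O(H^2\alpha\iota),
$$
where the last term accounts for the failure of (5). Here we used $m\le T$ and $1+\ln m\le\iota$. Altogether,
$$
Reg=O\Big(mH^3\ln A+\frac{H^2\alpha\iota T}m\Big).
$$
Since $m^*\le m\le2m^*$, this is $O\big(H^{5/2}\sqrt{\alpha T\iota\ln A}\big)$. ∎
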